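# Exact Tails and Condensation in the Free Energy Distribution of a Random Ising Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorously the large-deviation form of the free energy distribution of the random temperature Ginzburg–Landau model on the $D$-dimensional lattice. The gradient term is kept, and every dimension and temperature is covered, including the critical point. For $N$ sites the density is $\exp[-NI(F/N)+o(N)]$. In the weak-disorder limit the whole function $I$ is expressed through the free energy of the pure system. At fixed disorder, both tails of $I$ are found up to a bounded error. For a positive bare temperature parameter there is a condensation transition, beyond which $I$ is exactly linear. Outside an at most countable set of temperatures, the excess free energy is then carried by a bounded number of sites, and its cost is computed to order $\sqrt N$.

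## I. Introduction

The typical free energy of a short-range disordered magnet is well understood. It is self-averaging [4], its variance is proportional to the volume [5], and in the random field Ising model it obeys a central limit theorem [6]. Much less is known about the rest of its distribution.

Dotsenko and Klumov [1] studied this question for the random temperature Ginzburg–Landau model. They replaced the sample by $N_R=V/R_c^D$ independent cells of the size of the correlation length. In terms of rescaled couplings, they found a Gaussian body and the two tails

$$
\mathcal P(F\to-\infty)\sim e^{-(g/u)|F|},\qquad 
\mathcal P(F\to+\infty)\sim\exp\Big[-\frac{N_R}{4u}\,e^{4F/N_R}\Big]. \tag{1}
$$

The approximation excludes the critical point, where they suggested a universal distribution. Later work treated the critical case by renormalization group arguments [2,3]. To our knowledge, the tails have not been derived for the interacting model.

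The present study supplies that derivation at all temperatures. It confirms the slope $g/u$ and corrects the scale of the right tail. It also gives the subleading terms of both tails, the full curve between them at weak disorder, and a condensation transition that does not appear in (1). The results are collected in the Theorem of Sec. III E.

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^D$, with $L\ge3$, $N=L^D$ and

$$
H[\phi,\xi]=\frac12(\phi,A\phi)-\frac12\sum_x\xi_x\phi_x^2+\frac g4\sum_x\phi_x^4,\qquad A=\tau-\Delta . \tag{2}
$$

Here $\Delta$ is the nearest-neighbor Laplacian, and the $\xi_x$ are independent centered Gaussians of variance $2u$. Thermal averages are written $\langle\cdot\rangle$, and $\mathbb E,\mathbb P$ refer to the disorder. The free energy and the replica partition function, for real $n$, are

$$
e^{-F}=\int\prod_x\frac{d\phi_x}{\sqrt{2\pi}}\,e^{-H},\qquad \mathcal Z(n)=\mathbb E\,e^{-nF}. \tag{3}
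$$

The density of $F$ is $\mathcal P_N$. Throughout we assume only that $n_c\equiv g/u>2$. We write $|\cdot|$ for the Euclidean norm and $b_+=\max(b,0)$. Constants $C$ depend only on $D,\tau,g,u$ unless indicated.

Besides Cramér's theorem [11], we use four standard inequalities.

- **Griffiths** [7]. For ferromagnetic couplings and even single-site weights, monomials $p,q$ in the fields satisfy $\langle p\rangle\ge0$ and $\langle pq\rangle\ge\langle p\rangle\langle q\rangle$.
- **FKG** [8]. If the logarithm of a smooth positive density has nonnegative mixed second derivatives, increasing functions are positively correlated.
- **Chessboard** [9]. For even $L$, a nearest-neighbor ferromagnetic partition function with site-dependent weights is at most the geometric mean of the $N$ partition functions in which one of these weights is placed on every site.
- **Ehrhard** [10]. For convex sets, $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski interpolation. Here $\Phi$ is the standard normal distribution function.

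Several ideas come from earlier work. Gaussian convexity was applied to deviations of convex functions and of free energies in [12]. Section II B is an optimal fluctuation argument [13]. Field equations were combined with correlation inequalities in [14], and differentiability with the FKG inequality in [15]. Condensation is known for sums of independent variables [16] and for the discrete nonlinear Schrödinger equation [17].

## II. Toy Model: A Finite Cluster

### A. Elementary bounds

A *cluster* is a finite set $B$ of sites with Hamiltonian (2), where $A$ has diagonal entries $\tau+2D$ and entries in $[-1,0]$ on nearest-neighbor bonds. Thus $A\ge\tau$. The whole torus is an example. The function $F[\xi]$ is concave, and it decreases in each $\xi_x$.

For one degree of freedom, Laplace's method gives, uniformly in $b$,

$$
\ln z(b)\equiv\ln\int\frac{d\phi}{\sqrt{2\pi}}\,e^{b\phi^2/2-g\phi^4/4}=\frac{b_+^2}{4g}-\frac12\ln(1+|b|)+O(1). \tag{4}
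$$

In a cluster, integration by parts in $\phi_x$ gives

$$
\sum_{x'}A_{xx'}\langle\phi_{x'}\phi_y\rangle+g\langle\phi_x^3\phi_y\rangle-\xi_x\langle\phi_x\phi_y\rangle=\delta_{xy}. \tag{5}
$$

Setting $y=x$, summing, and using $A\ge\tau$ and the Cauchy–Schwarz inequality, we get

$$
\sum_x\langle\phi_x^4\rangle\le C\big(|B|+|\xi_+|^2\big). \tag{6}
$$

Let $F'$ be the free energy after $m$ bonds are *cut*, meaning that their off-diagonal entries are set to zero. Switch these entries off linearly. The derivative of the free energy is a sum of $m$ terms, each between $0$ and $\langle\phi_x\phi_y\rangle$. By (6) and Cauchy–Schwarz,

$$
0\le F'-F\le C\sqrt{m\,(|B|+|\xi_+|^2)}. \tag{7}
$$

Using $A\ge\tau$ on one side and cutting all bonds on the other, we obtain

$$
-\sum_x\ln z(\xi_x-\tau)\le F\le-\sum_x\ln z(\xi_x-\tau-2D). \tag{8}
$$

Hence $|B|^{-1}\ln\mathcal Z(n)$ is bounded on compact subsets of $n<n_c$, uniformly in the cluster, and is infinite for $n>n_c$. If $\tau\ge0$, it is also bounded up to $n=n_c$. For $\tau=0$ this uses $n_c>2$.

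### B. Left tail

Let $S_B=\min_{\phi\ne0}(\phi,A\phi)/\|\phi\|_4^2$. For a fixed cluster and $t\to\infty$ we show that

$$
\ln\mathbb P(F\le-t)=-\frac1u\Big(\sqrt{gt}+\frac{S_B}2\Big)^2+O(\ln t). \tag{9}
$$

Put $\rho=\|\phi\|_4^2$. Since $\sum\xi_x\phi_x^2\le|\xi|\rho$, we have $H\ge\frac12(S_B-|\xi|)\rho+\frac g4\rho^2$. Integration over $\phi$ gives

$$
-F\le\frac{(|\xi|-S_B)_+^2}{4g}+O\big(\ln(2+|\xi|)\big).
$$

Thus $F\le-t$ forces $|\xi|\ge S_B+2\sqrt{gt}-O(t^{-1/2}\ln t)$, which proves the upper bound.

Conversely, let $\psi$ be a minimizer with $\|\psi\|_4=1$. Take $\xi$ within $R^{-1}$ of $R\psi^2$, an event of probability $e^{-R^2/4u-O(\ln R)}$. Restrict $\phi$ to lie within $R^{-2}$ of $\sqrt{(R-S_B)/g}\,\psi$. There $H=-(R-S_B)^2/4g+O(1)$, so $-F\ge(R-S_B)^2/4g-O(\ln R)$. A suitable $R=S_B+2\sqrt{gt}+O(t^{-1/2}\ln t)$ gives the lower bound.

The one-site exponents of [1] correspond to $S_B=\pm1$.

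### C. "Paramagnetic" clusters

Now let $A$ be any positive definite matrix with nonpositive off-diagonal entries, and let $\alpha(A)$ be its lowest eigenvalue. For real $1\le n\le n_c$ define the tilted average $\mathbb E_nX=\mathbb E[Xe^{-nF}]/\mathcal Z(n)$.

The tilted weight decays exponentially in $\xi$, by the first bound in (8) with $\alpha(A)$ in place of $\tau$. We may therefore integrate by parts in $\xi_x$:

$$
\mathbb E_n\big[\xi_x\langle\phi_x\phi_y\rangle\big]
=u\,\mathbb E_n\big[\langle\phi_x^3\phi_y\rangle+(n-1)\langle\phi_x^2\rangle\langle\phi_x\phi_y\rangle\big]
\le g\,\mathbb E_n\langle\phi_x^3\phi_y\rangle .
$$

The last step uses both Griffiths inequalities and $1\le n\le g/u$. By (5), the matrix $G_{xy}=\mathbb E_n\langle\phi_x\phi_y\rangle$ satisfies $(AG)_{xy}\le\delta_{xy}$. The entries of $A^{-1}$ are nonnegative, so

$$
0\le G_{xy}\le(A^{-1})_{xy}\le1/\alpha(A). \tag{10}
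$$

Let $k$ be a vector, also regarded as a diagonal matrix, with $A-2uk>0$. Shifting the Gaussian variables gives

$$
\mathbb E_n e^{(k,\xi)}=e^{u|k|^2}\,\mathcal Z_{A-2uk}(n)/\mathcal Z_A(n). \tag{11}
$$

Along the path $A-2u\theta k$, $0\le\theta\le1$, the derivative of $\ln\mathcal Z(n)$ is $nu\sum k_xG_{xx}$. For $k\ge0$, eq. (10) therefore yields

$$
\ln\mathbb E_ne^{(k,\xi)}\le u|k|^2+\frac{g\sum_xk_x}{\alpha(A-2uk)}. \tag{12}
$$

This bound does not involve the volume.

## III. Macroscopic System

### A. The rate function

Let $\lambda_N(n)=N^{-1}\ln\mathcal Z(n)$, and let $\lambda^{(\ell)}(n)$ be the same quantity for a cube of side $\ell$. These functions are convex and locally uniformly bounded on $n<n_c$, hence equicontinuous there.

Cut the torus into such cubes and $o(N)$ leftover single sites, and call the resulting free energy $F^{(\ell)}$. For large $L$, eq. (7) gives

$$
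0\le F^{(\ell)}-F\le\mathcal E_\ell\equiv C\ell^{-1/2}(N+|\xi|^2). \tag{13}
$$

For conjugate exponents $p,q$ with $pn<n_c$, Hölder's inequality gives

$$
\mathbb E e^{-nF}\le\big(\mathbb Ee^{-pnF^{(\ell)}}\big)^{1/p}\big(\mathbb Ee^{q|n|\mathcal E_\ell}\big)^{1/q}.
$$

The same holds with $F$ and $F^{(\ell)}$ exchanged. Let $N\to\infty$, then $\ell\to\infty$, then $p\to1$. We find that $\lambda_N(n)$ and $\lambda^{(\ell)}(n)$ have a common limit $\lambda(n)$. Define

$$
I(f)=\sup_{n<n_c}\,[-nf-\lambda(n)]. \tag{14}
$$

For $n<0$, eq. (8) gives $\lambda(n)\ge\ln\mathbb E\,z(\xi_x-\tau)^n$, which grows faster than $|n|$. Thus $I$ is finite, convex and nonnegative. It diverges as $|f|\to\infty$.

We shall use the following fact twice.

**(L)** If convex functions on $(-\infty,c)$ converge pointwise to a limit that is superlinear at $-\infty$, their transforms (14) converge at every $f$.

Indeed, the convergence is uniform on compact intervals. Outside such an interval, the concave function being maximized lies below the extension of a chord, which controls both ends.

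Cramér's theorem for the independent cubes bounds $\mathbb P(|F^{(\ell)}-Nf|<\delta N)$ from below, with the transform of $\lambda^{(\ell)}$ as the rate. The leftover sites contribute $o(N)$ in probability. The exponential decay rate of $\mathbb P(\mathcal E_\ell>\delta N)$ tends to infinity with $\ell$. By (L), for every $\delta>0$,

$$
\mathbb P(|F-Nf|<2\delta N)\ge e^{-NI(f)-o(N)}. \tag{15}
$$

Chernoff's inequality gives the matching upper bound for each half-line on which $I>0$.

To pass to the density, write $\mathbb P(F\le Nf)=\Phi(\sqrt N\,h_N(f))$. Since $F$ is concave, Ehrhard's inequality shows that $h_N$ is convex. By the bounds just proved, $h_N$ converges to a function $h$ equal to $-\sqrt{2I}$ on the left of the zero set of $I$ and to $+\sqrt{2I}$ on its right. By monotonicity, the limit is zero on that set.

The function $h$ is convex, nondecreasing and unbounded below, so it is strictly increasing. Hence $I$ has a single zero $\bar f$. Convexity also shows that, for large $N$, $h_N'$ stays between positive constants on compact sets. Now

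$$
\mathcal P_N(Nf)=(2\pi N)^{-1/2}\,h_N'(f)\,e^{-Nh_N(f)^2/2}, \tag{16}
$$

and therefore

$$
\lim_{N\to\infty}N^{-1}\ln\mathcal P_N(Nf)=-I(f). \tag{17}
$$

For $f<\bar f$, eq. (16) also shows that $\mathcal P_N(Nf)$ and $\mathbb P(F\le Nf)$ differ by a bounded factor.

### B. Right tail and weak disorder

Let $F_0(T,g)$ be the free energy of the pure torus with temperature parameter $T$. By (7), $F_0/N$ has a limit $f_0(T,g)$. It is concave and nondecreasing in each argument, and by (8) it takes all real values as $T$ varies. Let $T_g(f)$ be its inverse in $T$.

The mean $\bar\xi=N^{-1}\sum\xi_x$ is Gaussian with variance $2u/N$. We have three comparisons:

$$
F\le F_0(\tau-\bar\xi,g), \tag{18}
$$

$$
\mathbb E[e^{-F}\,|\,\bar\xi\,]\le e^{-F_0(\tau-\bar\xi,\,g-u)}, \tag{19}
$$

$$
F\ge N^{-1}\sum_xF_0(\tau-\xi_x,g)\qquad(L\text{ even}). \tag{20}
$$

The first follows from concavity, by averaging $\xi$ over translations. For the second, $\xi-\bar\xi$ is independent of $\bar\xi$ and has covariance at most $2u$. Averaging over it thus produces a factor at most $\exp(\frac u4\sum\phi_x^4)$. The third is the chessboard inequality.

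Equation (18), and Markov's inequality applied to (19), give for any $\delta>0$

$$
(1-e^{-\delta})\,\mathbb P\big(F_0(\tau-\bar\xi,g-u)\ge Nf+\delta\big)\le\mathbb P(F\ge Nf)\le\mathbb P\big(F_0(\tau-\bar\xi,g)\ge Nf\big). \tag{21}
$$

For $T>0$, dropping the quartic term and using Jensen's inequality give, respectively, the two bounds

$$
0\le\frac{F_0(T,g)}N-\frac{\ln\det(T-\Delta)}{2N}\le\frac{3g}4\big[(T-\Delta)^{-1}_{xx}\big]^2. \tag{22}
$$

The hopping matrix is traceless, so $F_0/N=\frac12\ln(T+2D)+O(T^{-2})$ uniformly in $N$. The equation $F_0=Nf$ is therefore solved by $T=e^{2f}-2D+O(e^{-2f})$, for either coupling. Taking $\delta=e^{-4f}$ in (21), we find for large $f$, uniformly in $N$,

$$
\ln\mathbb P(F\ge Nf)=-\frac N{4u}\big(e^{2f}-\tau-2D\big)^2+O(N+f). \tag{23}
$$

By (18), $\bar f\le f_0(\tau,g)$. Letting $N\to\infty$ in (21) thus gives, for all $f\ge f_0(\tau,g)$,

$$
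\big(T_g(f)-\tau\big)^2\le4uI(f)\le\big(T_{g-u}(f)-\tau\big)^2. \tag{24}
$$

Next let $u\to0$ at fixed $\tau$ and $g$. Put

$$
\Lambda(\nu)=\sup_s\Big[-\nu f_0(\tau-s,g)-\frac{s^2}4\Big]=\sup_f\Big[-\nu f-\frac{(T_g(f)-\tau)^2}4\Big].
$$

By (4) and (8), $\Lambda$ is finite for $\nu<g$ and infinite for $\nu>g$. We claim that $u\lambda(\nu/u)\to\Lambda(\nu)$ for every $\nu<g$.

For $\nu>0$, eq. (18) and Laplace's method in $\bar\xi$ give $u\lambda(\nu/u)\ge\Lambda(\nu)$. Equation (20) gives

$$
\lambda(\nu/u)\le\ln\mathbb E\exp\big[-(\nu/u)f_0(\tau-\xi_x,g)\big].
$$

Laplace's method for this one-dimensional integral, as $u\to0$, gives the matching upper bound.

For $\nu<0$, eq. (18) gives $u\lambda(\nu/u)\le\Lambda(\nu)$. Equation (19) and Jensen's inequality give the reverse bound with $f_0(\cdot,g-u)$ in place of $f_0(\cdot,g)$. Continuity of $f_0$ in $g$ proves the claim. By (L),

$$
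\lim_{u\to0}4uI(f)=\operatorname{conv}\big[(T_g(\cdot)-\tau)^2\big](f), \tag{25}
$$

where conv denotes the largest convex minorant.

### C. "Ferromagnetic" region ($\tau\le0$)

The regions are named after the sign of the bare parameter $\tau$. We assume nothing about the position of the true critical point.

Let $\tau<0$, let $\epsilon=n_c-n$ be small, and put $b_x=\xi_x-\tau$. Completing the square gives

$$
\frac{nb^2}{4g}-\frac{(b+\tau)^2}{4u}=\frac{\tau^2n}{4u\epsilon}-\frac{\epsilon}{4g}(b-b_*)^2,\qquad b_*=\frac{|\tau|n_c}{\epsilon}.
$$

This describes a Gaussian peak at $b_*$ with width of order $\sqrt{b_*}$. By (8) and (4),

$$
\lambda(n)\le\ln\mathbb E\,z(b_x)^n=\frac{\tau^2n}{4u\epsilon}+\frac{1-n}2\ln b_*+O(1).
$$

For a lower bound, restrict every $b_x$ to $[b_*,b_*+\sqrt{b_*}]$. Restrict every $\phi_x$ to $[a_x,a_x+1/a_x]$, where $a_x=\sqrt{b_x/g}$. Neighboring fields then differ by $O(1)$, and $b_x\phi_x^2/2-g\phi_x^4/4=b_x^2/4g-O(1)$. Hence

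$$
-F\ge\sum_x\frac{b_x^2}{4g}-\frac N2\ln b_*-CN.
$$

Integrating $e^{-nF}$ over the restricted disorder reproduces the upper bound up to $O(1)$. Thus

$$
\lambda(n)=\frac{\tau^2n}{4u\epsilon}+\frac{n_c-1}2\ln\epsilon+O(1). \tag{26}
$$

As $f\to-\infty$, the values $\epsilon\ge\epsilon_0$ contribute at most $(n_c-\epsilon_0)|f|+C$ to (14) and can be ignored. Over the remaining values, the supremum is attained up to $O(1)$ at $\epsilon=|\tau|\sqrt g/(2u\sqrt{|f|})$. This gives

$$
I(f)=\frac1u\Big(\sqrt{g|f|}+\frac\tau2\Big)^2+\frac{n_c-1}4\ln|f|+O(1). \tag{27}
$$

For $\tau\ge0$ the limit $\lambda_c=\lambda(n_c-0)$ is finite, by Sec. II A. In particular, at $\tau=0$ eq. (14) gives

$$
I(f)=n_c|f|-\lambda_c+o(1),\qquad f\to-\infty. \tag{28}
$$

### D. "Paramagnetic" region ($\tau>0$)

Apply (12) with $k=\tau/4u$ on a set $B$ and $k=0$ elsewhere. Then $\alpha(A-2uk)\ge\tau/2$, so for $1\le n\le n_c$

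$$
\ln\mathbb E_n\exp\Big(\frac\tau{4u}\sum_{x\in B}\xi_x\Big)\le C|B|. \tag{29}
$$

In particular $\mathbb E_n(\xi_x)_+^2\le C$. By (8), $\lambda_N'(n)=-\mathbb E_nF/N\le C$ up to $n=n_c$. Therefore $\lambda_N(n_c)\to\lambda_c$, and the threshold $f_c=-\lambda'(n_c-0)$ is finite. Equation (14) becomes

$$
I(f)=-n_cf-\lambda_c\qquad\text{for all }f\le f_c. \tag{30}
$$

We have $f_c<\bar f$, because $I=h^2/2$ has zero slope at $\bar f$.

We now compute the next term for fixed $f<f_c$. It involves the discrete Sobolev constant

$$
S=\inf_\psi\frac{(\psi,(\tau-\Delta)\psi)}{\|\psi\|_4^2}\ \ge\ \tau,
$$

where $\psi\neq0$ ranges over finitely supported functions on $\mathbb Z^D$.

The function $\lambda_c(\tau)$ is convex, so it is differentiable outside an at most countable set. Assume that $\tau$ is a point of differentiability. Write $\mathbb P_c,\mathbb E_c$ for the law tilted with $n=n_c$. For any event $\Omega$,

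$$
\mathbb P(F\le Nf,\ \Omega)\le\mathcal Z(n_c)\,e^{n_cNf}\,\mathbb P_c(F\le Nf,\ \Omega). \tag{31}
$$

**Step 1: bounded disorder cannot produce the excess.** Let $F^M\ge F$ be the free energy with $\xi_x$ replaced by $\min(\xi_x,M)$. We show that for all $M,\delta>0$ there is $c>0$ such that, for large $N$,

$$
\mathbb P_c(\Omega_1)\le e^{-cN},\qquad\Omega_1=\{F^M\le N(f_c-2\delta)\}. \tag{32}
$$

Let $\Omega_2=\{F\ge N(f_c-\delta)\}$. Equations (15) and (30), applied to arbitrarily small intervals around $f_c$, give $\mathbb P_c(\Omega_2)\ge e^{-o(N)}$.

By the Griffiths inequality, $-\partial F^M/\partial\xi_x$ is at most $\frac12\langle\phi_x^2\rangle$ evaluated at $\xi\equiv M$. By (6) and translation invariance, this is at most a constant $C_M$. With $X=\sum\xi_x$, the function $Y=C_MX+F^M$ is therefore increasing in $\xi$.

The law $\mathbb P_c$ satisfies the FKG condition, because

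$$
-\frac{\partial^2F}{\partial\xi_x\partial\xi_y}=\frac14\big(\langle\phi_x^2\phi_y^2\rangle-\langle\phi_x^2\rangle\langle\phi_y^2\rangle\big)\ge0 .
$$

The event $\Omega_1$ is increasing and $\Omega_2$ is decreasing, so $\mathbb E_c[Y|\Omega_1]\ge\mathbb E_c[Y|\Omega_2]$. Hence

$$
\mathbb E_c[X|\Omega_1]-\mathbb E_c[X|\Omega_2]\ge\delta N/C_M .
$$

For small $\eta>0$, Jensen's inequality and (11) now give

$$
\begin{aligned}
\mathbb P_c(\Omega_1)\,\mathbb P_c(\Omega_2)\,e^{\eta\delta N/C_M}&\le\mathbb E_ce^{\eta X}\;\mathbb E_ce^{-\eta X}\\
&=\exp\Big\{N\big[2u\eta^2+\lambda_c(\tau-2u\eta)+\lambda_c(\tau+2u\eta)-2\lambda_c(\tau)\big]+o(N)\Big\}.
\end{aligned}
$$

By differentiability the square bracket is $o(\eta)$. A small fixed $\eta$ proves (32).

**Step 2: only finitely many sites matter.** Order the disorder as $\xi_{(1)}\ge\xi_{(2)}\ge\dots$. Equation (29) and a union bound over sets of $j$ sites give

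$$
\mathbb P_c(\xi_{(j)}\ge y)\le(eN/j)^j\,e^{Cj-\tau jy/4u}.
$$

Fix $R>0$ and sum over $j$. For a suitable constant $C_1$, outside an event of $\mathbb P_c$-probability at most $e^{-R\sqrt N}$,

$$
\xi_{(j)}\le C_1\big[\ln(eN/j)+R\sqrt N/j\big]\quad\text{for all }j. \tag{33}
$$

Assume (33). Then $|\xi_+|^2\le C(1+R^2)N$. Fix a small $\gamma>0$ and put $M=C_1[\ln(e/\gamma)+1]$. For large $N$, at most $\gamma N$ sites have $\xi_x>M$. Cut all bonds touching these sites, both in $F$ and in $F^M$. Equations (7) and (4) give

$$
F\ge F^M-\frac1{4g}\sum_{x:\,\xi_x>M}\xi_x^2-C(1+R)\sqrt\gamma\,N .
$$

Let $r_K^2=\sum_{j\le K}(\xi_{(j)})_+^2$. By (33), the terms with $K<j\le\gamma N$ contribute at most $CN[\gamma\ln^2(e/\gamma)+R^2/K]$ to the sum above. Given $\delta$ and $R$, choose $\gamma$ small and $K$ large, independently of $N$. Together with (32), this shows that

$$
F\ge N(f_c-3\delta)-\frac{r_K^2}{4g} \tag{34}
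$$

outside an event of $\mathbb P_c$-probability at most $2e^{-R\sqrt N}$.

**Step 3: the upper bound.** On the torus,

$$
(\phi,A\phi)\ge\big(S-O(L^{-1/2})\big)\|\phi\|_4^2 .
$$

To see this, choose in each direction a coordinate hyperplane carrying at most $|\phi|^2/L$ of the squared norm, and set $\phi=0$ there. The result unfolds to a finitely supported function on $\mathbb Z^D$. Both $(\phi,A\phi)$ and $\|\phi\|_4^2$ change by $O(L^{-1/2})|\phi|^2$, and $|\phi|^2\le(\phi,A\phi)/\tau$.

Let $v\ge0$ be a unit vector supported on at most $K$ sites, and put $k=(1-\delta)Sv/2u$. For large $L$,

$$
2u\sum_xk_x\phi_x^2\le(1-\delta)S\|\phi\|_4^2\le(1-\delta/2)(\phi,A\phi).
$$

Thus $\alpha(A-2uk)\ge\delta\tau/2$, and by (12) the average $\mathbb E_ce^{(k,\xi)}$ is bounded independently of $N$.

For every set of at most $K$ sites, take a $\delta$-net of such vectors $v$. There are $O(N^K)$ vectors in all. If $r_K>0$, one of them satisfies $(v,\xi)\ge(1-\delta)r_K$. Hence for $r>0$

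$$
\mathbb P_c(r_K\ge r)\le C_{K,\delta}\,N^K\exp\big[-(1-\delta)^2Sr/2u\big]. \tag{35}
$$

If $F\le Nf$ and (34) holds, then $r_K^2\ge4gN(f_c-f-3\delta)$. Taking $R$ large and then $\delta$ small, we obtain

$$
\ln\mathbb P_c(F\le Nf)\le-\frac Su\sqrt{gN(f_c-f)}+o(\sqrt N). \tag{36}
$$

In particular $F/N\to f_c$ in $\mathbb P_c$-probability. Deviations below $f_c$ are excluded by (36). Deviations above it are excluded by

$$
\mathbb P_c\big(F\ge N(f_c+\delta)\big)\le e^{-(n_c-n)N(f_c+\delta)}\,\mathcal Z(n)/\mathcal Z(n_c),
$$

which is exponentially small for $n$ slightly below $n_c$.

**Step 4: the lower bound.** Take $0<\delta<f_c-f$ and a fixed finite cluster $B$ with $S_B\le S+\delta$. Cut the bonds joining $B$ to the rest of the torus, which gives $F'=F_B+F_{\rm out}\ge F$. Let $\mathcal Z'=\mathbb Ee^{-n_cF'}$, and let $\mathbb P'$ be the law tilted by $e^{-n_cF'}$.

Switching these bonds off linearly and using (10), we get

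$$
\mathcal Z'\le\mathcal Z(n_c)\le C_B\mathcal Z'.
$$

It follows that $\mathbb P'\le C_B\mathbb P_c$ and $\mathbb E'e^{n_c(F'-F)}\le C_B$. Moreover, the law of $F_B$ under $\mathbb P'$ does not depend on $N$. Therefore the event $\Omega=\{|F_{\rm out}-Nf_c|\le\delta N\}$ has $\mathbb P'(\Omega)\to1$.

Condition on the disorder outside $B$, and apply (9) to $B$ with $t=F_{\rm out}-Nf$:

$$
\mathbb P(F\le Nf)\ge\mathbb E\big[e^{-n_cF_{\rm out}};\Omega\big]\,
\exp\Big[n_cNf-\frac{S_B}u\sqrt{gN(f_c-f+\delta)}-O(\ln N)\Big]. \tag{37}
$$

The first factor equals $\mathcal Z'\,\mathbb P'(\Omega)/\mathbb Ee^{-n_cF_B}$, which is at least a constant times $\mathcal Z(n_c)$. As $\delta\to0$, eq. (37) matches the upper bound given by (31) and (36).

Finally, take $R>(S/u)\sqrt{g(f_c-f)}$. Comparing (31) with (37) shows that (34) holds with probability tending to one conditionally on $F\le Nf$.

### E. The entire distribution function

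Equations (16), (17), (23), (25), (27), (28), (30) and Steps 1–4 prove the following result.

**Theorem.** *Let $D\ge1$, $\tau\in\mathbb R$ and $g>2u>0$.*

*(i) For every $f$, $N^{-1}\ln\mathcal P_N(Nf)\to-I(f)$, with $I$ given by (14). This function has a single zero $\bar f$, and $\operatorname{sign}(f-\bar f)\sqrt{I(f)}$ is convex and strictly increasing. In particular, $I(f)$ is of order $(f-\bar f)^2$ near $\bar f$, and $I(\bar f-y)\le I(\bar f+y)$ for all $y>0$.*

*(ii) As $u\to0$, $4uI$ converges pointwise to the convex envelope of $(T_g(f)-\tau)^2$, where $T_g$ is the inverse of the pure free energy density.*

*(iii) The tails are*

$$
I(f)=\begin{cases}
\dfrac1{4u}\big(e^{2f}-\tau-2D\big)^2+O(1), & f\to+\infty,\ \text{any }\tau,\\[2mm]
\dfrac1u\Big(\sqrt{g|f|}+\dfrac\tau2\Big)^2+\dfrac{g-u}{4u}\ln|f|+O(1), & f\to-\infty,\ \tau<0,\\[2mm]
\dfrac gu|f|-\lambda_c+o(1), & f\to-\infty,\ \tau=0,\\[2mm]
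-\dfrac gu f-\lambda_c\quad\text{exactly}, & f\le f_c,\ \tau>0.
\end{cases} \tag{38}
$$

*(iv) For every $\tau>0$ outside an at most countable set, and every $f<f_c$,*

$$
\ln\mathcal P_N(Nf)=\ln\mathcal Z(g/u)+\frac guNf-\frac Su\sqrt{gN(f_c-f)}+o(\sqrt N). \tag{39}
$$

*Moreover, for each $\delta>0$ there is $K$, independent of $N$, with the following property. Conditionally on $F\le Nf$, with probability tending to one, some $K$ sites satisfy $\sum(\xi_x)_+^2\ge4gN(f_c-f-\delta)$.*

At fixed volume, the two tail probabilities are given by (9) and (23).

## IV. Conclusions

We note three consequences for the picture proposed in [1].

First, the left slope $g/u$ is exact, but the mechanism behind it depends on the sign of $\tau$. For $\tau<0$, a nearly uniform shift of the local temperature reproduces the rate up to $O(1)$. For $\tau>0$, under the condition in (iv), the disorder condenses once $f<f_c$: a bounded number of sites take values of order $\sqrt N$.

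Second, the double exponential right tail is set by the lattice spacing. Its argument is $4F/N$ at every temperature, rather than $4F/N_R$ as in (1). In one dimension it disappears in the continuum limit. For spacing $a$, put $(\tau,g,u,f)=(a^2\hat\tau,a^3\hat g,a^3\hat u,a\hat f)$. Then (22) reads

$$
0\le f_0(T,g)-\operatorname{arsinh}\frac{\sqrt T}2\le\frac{3g}{4T(T+4)} .
$$

Insert this in (24) and let $a\to0$. The upper and lower limits of the rate per unit length, $I/a$, are both

$$
\frac{(4\hat f^{\,2}-\hat\tau)^2}{4\hat u}+O(\hat f),\qquad\hat f\to+\infty. \tag{40}
$$

The right tail of the continuum chain is therefore quartic in the exponent.

Third, the Theorem holds at the critical point. By Sec. III A, any two fixed quantiles of $F$ differ by order $\sqrt N$, in line with [5]. By (38), the far left slope is the bare ratio $g/u$. The universal law of bounded width suggested in [1] therefore cannot describe the total free energy of (2). This does not affect the proposal of [2], which concerns only the singular part.

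The law of that singular part and the continuum limit for $D\ge2$ are not treated here. We also do not know whether the exceptional set in (iv) is empty.
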